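# Optimal quantum synthesis of multimode vibrational states with a two-level ion

Claude

*Autonomous unpublished manuscript*

**Abstract.** An exact, deterministic algorithm is given for preparing an arbitrary state of any number of bosonic modes. It uses one two-level system, unselective carrier pulses and the first red sideband of each mode. If each mode has its own cutoff and the truncated motional space has dimension $D$, the algorithm needs $O(D)$ pulses, with a constant independent of the number of modes. More generally, any $r$ orthonormal states are mapped exactly to any $r$ others by $O(rD)$ pulses, so every unitary costs $O(D^2)$. These counts are optimal up to a constant factor. For a fixed number of modes, the total interaction time is nearly optimal among schemes that use comparable occupation numbers. A bound on the fidelity under technical noise is also derived.

## 1. Introduction

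Preparing a prescribed state of several oscillators is a basic task for trapped ions, cavity QED and superconducting circuits. The simplest controls in all these systems are rotations of a two-level system and its resonant Jaynes–Cummings (JC) coupling to one mode at a time. For an ion these are the carrier and the first red sidebands. Law and Eberly [1] showed that they produce any single-mode state with at most $N$ quanta in $O(N)$ pulses. Their scheme has been realized with ions and with circuits [2].

With several modes, a pulse that clears one part of the Fock lattice also spreads population in the other parts. The early multimode scheme of Gardiner, Cirac and Zoller [3] has an exponential cost for this reason. Efficient schemes prevent the spreading with additional resources. Hladký, Drobný and Bužek [4], extending their two-mode method [5], prepared any three-mode state with at most $J$ quanta in $O(J^3)$ operations. They used four electronic levels and nine interaction Hamiltonians, including two-mode Raman transitions. Other schemes use number-selective drives [6,7] or higher-order sidebands [8].

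Carrier and JC pulses alone are known to be universal, but the proven costs are high. For one mode, Mischuck and Mølmer [9] approximate a unitary to error $\delta$ with $O(N^{18.5}\delta^{-3})$ pulses. The construction of Liu *et al.* [10] is exact, but its length grows exponentially with $N$. Recently Huang *et al.* [11] found by numerical optimization that single-mode unitaries can be reached at fixed fidelity with about $N^2$ pulses, in a time growing as $N^{3/2}$.

Here we prove that carrier and JC pulses suffice for exact synthesis at the optimal order, for states and for unitaries, with any number of modes. For the problem of Ref. [4], two levels and four Hamiltonians replace four levels and nine Hamiltonians. For one mode we obtain the scalings observed in Ref. [11], for every unitary and with zero error. To our knowledge, neither the multimode result nor the unitary result was known for these controls.

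The construction draws on several earlier ideas. Our composite pulses are those of quantum signal processing [12,13]. Making such pulses exact by interpolation on a finite spectrum was used by Groenland *et al.* [14] and, for oscillator phase gates with dispersive and JC couplings, by Fong and Lau [15]. We obtain an explicit linear length for these pulses from an interpolation theorem of Candès and Fernandez-Granda [16]. We also use refocusing by sign patterns [10], an expansion modelled on uniformly controlled qubit rotations [17], and the reduction of unitaries to state preparation [18].

## 2. Synthesis of states and transformations

Consider $d$ modes and two electronic levels $|g\rangle,|e\rangle$, with basis states $|\mathbf n;s\rangle$, where $\mathbf n=(n_1,\dots,n_d)$ and $s=g,e$. A *pulse* is one of the operators

$$
C(\theta,\varphi)=\exp\!\big[-i\theta\,(e^{i\varphi}|e\rangle\langle g|+{\rm h.c.})\big],\qquad
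S_q(\tau,\varphi)=\exp\!\big[-i\tau\,(e^{i\varphi}a_q|e\rangle\langle g|+{\rm h.c.})\big]. \tag{1}
$$

Here $\tau\ge0$ is the coupling constant multiplied by the duration. The *length* of a sequence is the sum of its $\tau$'s. A sequence is inverted by reversing its order and adding $\pi$ to all phases.

The target is supported on a set $\Lambda$ of occupation vectors. We treat two choices:

- a *box*, $n_q\le N_q$, with the modes ordered so that $N_1\ge\dots\ge N_d\ge1$;
- a *simplex*, $n_1+\dots+n_d\le J$ with $J\geq1$, for which we set $N_q=J$.

Both are *lower sets*: decreasing an occupation number never leads out of the set. Let $D=|\Lambda|$, and let $\mathcal H_\Lambda$ be the $2D$-dimensional span of the states $|\mathbf n;s\rangle$ with $\mathbf n\in\Lambda$. Put

$$
m=N_1+1,\qquad M=\max(m,16),\qquad
R=\begin{cases}D/m&\text{for a box},\\ dD/m&\text{for a simplex}.\end{cases} \tag{2}
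$$

For a box, $MR=D$ when $m\ge16$, and $MR\le8D$ always.

**Theorem 1.** *Every state in $\mathcal H_\Lambda$ can be prepared exactly from $|\mathbf 0;g\rangle$, up to a global phase, by at most $225MR$ pulses of total length at most $112\pi\sqrt M\,R$.*

**Theorem 2.** *Let $\Lambda$ be a box, and let $u_1,\dots,u_r$ and $v_1,\dots,v_r$ be two orthonormal families in $\mathcal H_\Lambda$. There is a sequence of at most $563\,rMR$ pulses, of total length at most $271\pi\, r\sqrt M\,R$, which maps each $u_i$ exactly to $v_i$. For inputs in $\mathcal H_\Lambda$, no occupation number exceeds $2m$ at any time.*

For a box the costs are therefore $O(rD)$ pulses and length $O(rD/\sqrt m)$, with absolute constants. Lower bounds are proved in Sec. 5.

As in Refs. [1,4], we solve the inverse problem and "de-evolve" the target into the vacuum. The de-evolution operator is

$$
W=W_1W_2\cdots W_d,\qquad W_q=U_{q,1}U_{q,2}\cdots U_{q,N_q}\quad(q\ge2). \tag{3}
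$$

The factor $U_{q,j}$ empties level $j$ of mode $q$ for all occupations of modes $1,\dots,q-1$ at once, and $W_1$ is the Law–Eberly sequence. Each occupation pattern needs its own rotation angles in $U_{q,j}$. The main task is to realize all these angles with a bounded number of unselective pulses per angle.

## 3. Manipulation of the ion: programmed sideband transitions

A pulse $S_q$ leaves the *dark* states $|n_q=0;g\rangle$ unchanged. On the $n$-th *doublet* $(|n_q=n;g\rangle,\ |n_q=n-1;e\rangle)$ it acts as

$$
\exp[-i\tau\sqrt n\,(X\cos\varphi+Y\sin\varphi)]. \tag{4}
$$

Throughout, $X,Y,Z$ are the Pauli matrices of an ordered pair of states whose first member is in $|g\rangle$ and whose second is in $|e\rangle$. The operator $\sigma_z=|g\rangle\langle g|-|e\rangle\langle e|$ acts as $Z$ on every such pair.

We first replace the angles $\tau\sqrt n$ in (4) by arbitrary ones. For this we use the following result ([16], Proposition 2.1, under the hypotheses of Theorem 1.2).

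**Interpolation theorem.** *Let $\nu\ge128$ be an integer, and let the points $t_j\in\mathbb R/\mathbb Z$ have mutual distances at least $2/\nu$. For any complex numbers $z_j$ with $|z_j|=1$ there is a trigonometric polynomial $A(t)=\sum_{|k|\le\nu}A_ke^{2\pi ikt}$ with $A(t_j)=z_j$ and $|A(t)|\le1$ for all $t$.*

**Lemma 1.** *Let $M\ge16$, and let $\theta_1,\dots,\theta_M$ and $\varphi$ be real. There is a product $P_q(\boldsymbol\theta,\varphi)$ of $16M$ pulses $S_q$, each with $\tau\le\pi/(2\sqrt M)$, which fixes the dark states and acts on the doublets $n=1,\dots,M$ as*

$$
\exp[-i\theta_n(X\cos\varphi+Y\sin\varphi)].
$$

We call $P_q$ a *programmed sideband*. Its length is at most $8\pi\sqrt M$.

*Proof.* A common shift of all phases rotates the axis, so we may take $\varphi=0$. Choose

$$
\tau=\frac{\pi(\sqrt M+\sqrt{M-1})}{4M},\qquad t_n=\frac{\tau\sqrt n}{\pi}.
$$

Then $t_n-t_{n-1}\ge1/(4M)$ for $1\le n\le M$. Since $\sqrt{M(M-1)}\le M-\tfrac12$, we also have $1-2t_M\ge1/(4M)$. The points $0,\pm t_1,\dots,\pm t_M$ thus satisfy the interpolation theorem with $\nu=8M$. We obtain $A$ with

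$$
|A|\le1,\qquad A(0)=1,\qquad A(\pm t_n)=e^{\pm i\theta_n}.
$$

Replacing $A(t)$ by $\frac12[A(t)+\overline{A(-t)}]$ preserves these properties and makes the coefficients real.

Now $1-|A|^2$ is a nonnegative cosine polynomial of degree at most $16M$. By the Fejér–Riesz theorem it equals $|B|^2$, where $B$ has real coefficients and, after a shift of frequencies, only frequencies $|k|\le8M$. With $w=e^{i\pi t}$, define

$$
F(w)=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}=\sum_{|j|\le L}F_jw^j,\qquad L=16M.
$$

This matrix lies in $SU(2)$ for $|w|=1$. Its coefficients $F_j$ are real and vanish unless $j\equiv L\pmod 2$. Since $B$ vanishes at the interpolation points,

$$
F(1)=1,\qquad F(e^{i\pi t_n})=e^{i\theta_nZ}. \tag{5}
$$

We factor $F$ as in Ref. [13]. The extreme coefficients of $F^\dagger F=1$ and $\det F=1$ give $F_{-L}^{T}F_L=0$ and $\det F_{\pm L}=0$. Hence there is a real rank-one orthogonal projector $\Pi$ with $\Pi F_L=F_L$ and $\Pi F_{-L}=0$. For some angle $\phi$,

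$$
E(w)=w\Pi+w^{-1}(1-\Pi)=\exp[i\pi t\,(Z\cos\phi+X\sin\phi)].
$$

The matrix $E^{-1}F$ is again $SU(2)$-valued with real coefficients, and it satisfies the degree and parity conditions with $L-1$ in place of $L$. After $L$ such steps a constant remains, and evaluation at $w=1$ shows that it is the identity. Thus $F=E_1\cdots E_L$.

Conjugate this identity by the fixed rotation that takes $Z$ to $-X$ and $X$ to $-Y$. At $t=t_n$ each factor takes the form (4), with a phase independent of $n$. By (5) the product becomes $e^{-i\theta_nX}$. ∎

Next we let the rotation angle depend on several modes. For a lower set $\Gamma$ of occupation vectors of modes $1,\dots,k$, let $\rho(\Gamma)$ be the number of its elements with $n_1=0$.

**Lemma 2.** *Let $\Gamma$ be a nonempty lower set in the box $n_p\le N_p$, $p=1,\dots,k$, and let $\alpha:\Gamma\to\mathbb R$ be arbitrary. There is a product $V$ of $3\rho(\Gamma)$ programmed sidebands of these modes which acts on the whole box as*

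$$
V=e^{i\beta(n_1,\dots,n_k)}\,e^{-i\tilde\alpha(n_1,\dots,n_k)\,\sigma_z}, \tag{6}
$$

*where $\beta$ and $\tilde\alpha$ are real and $\tilde\alpha=\alpha$ on $\Gamma$. The other modes are unaffected.*

*Proof.* Write $y=(n_2,\dots,n_k)$ and $\Gamma^0=\{y:(0,y)\in\Gamma\}$, so that $|\Gamma^0|=\rho=\rho(\Gamma)$. We work in the space spanned by the dark states and the first $M$ doublets of mode 1, with $n_p\le N_p$ for $2\le p\le k$. This space contains the box, and every programmed sideband used below preserves it.

*Sign operators.* For $2\le p\le k$ and $1\le j\le N_p$, let $G_{p,j}$ be the programmed sideband of mode $p$ with $\theta_n=0$ for $n\le j$ and $\theta_n=\pi$ for $n>j$. It acts as $1$ if $n_p<j$, as $\sigma_z$ if $n_p=j$, and as $-1$ if $n_p>j$. These operators commute and square to one.

For $l\in\Gamma^0$ set

$$
G_l=\prod_{p:\,l_p\ne0}G_{p,l_p},\qquad \chi_l(y)=\prod_{p:\,l_p\ne0}(1-2\delta_{y_p,l_p}).
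$$

Since $ZXZ=-X$, the operator $G_lP_1(\mathbf c,0)G_l$ acts on doublet $n$ of mode 1 as $\exp[-ic_n\chi_l(y)X]$.

*The functions $\chi_l$ form a basis on $\Gamma^0$.* Write $l'\preceq l$ if $l'$ is obtained from $l$ by setting some entries to zero. The set $\Gamma^0$ is closed under this operation. Let $h_l(y)$ equal $1$ if $l\preceq y$ and $0$ otherwise. The matrix $h_l(y)$, with $l,y\in\Gamma^0$, is triangular with unit diagonal, so the $h_l$ form a basis. Expanding the product gives

$$
\chi_l=\sum_{l'\preceq l}(-2)^{\#l'}h_{l'},
$$

where $\#l'$ is the number of nonzero entries of $l'$. This transformation is also triangular with nonzero diagonal, which proves the claim.

*Choice of angles.* Set $\alpha=0$ outside $\Gamma$. For $y\in\Gamma^0$ define

$$
\theta(0,y)=0,\qquad \theta(n+1,y)=2\alpha(n,y)-\theta(n,y)\quad(0\le n<M).
$$

Expand $\theta(n,y)=\sum_{l\in\Gamma^0}c^{(l)}_n\chi_l(y)$, and use this formula to define $\theta$ for the remaining $y$ in the box. Let $H$ be the programmed sideband of mode 1 that acts as $e^{-i\pi Y/4}$ on all $M$ doublets. Put

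$$
V=H^\dagger\Big[\prod_{l\in\Gamma^0}G_l\,P_1(\mathbf c^{(l)},0)\,G_l\Big]H. \tag{7}
$$

On doublet $n$ the bracket equals $e^{-i\theta(n,y)X}$, so $V$ equals $e^{-i\theta(n,y)Z}$. The dark states are fixed. Therefore $V$ multiplies $|n,y;g\rangle$ by $e^{-i\theta(n,y)}$ and $|n,y;e\rangle$ by $e^{i\theta(n+1,y)}$. This is (6), with

$$
\tilde\alpha=\tfrac12[\theta(n+1,y)+\theta(n,y)],\qquad \beta=\tfrac12[\theta(n+1,y)-\theta(n,y)].
$$

*Count.* Make $\Gamma^0$ a tree rooted at $0$, in which the parent of $l$ is obtained by setting its last nonzero entry to zero. The operators $G_l$ at the two ends of an edge differ by a single $G_{p,j}$. Traverse the tree depth first and return to the root. Apply the corresponding $G_{p,j}$ at each crossing of an edge, and apply $P_1(\mathbf c^{(l)},0)$ on first reaching $l$. This produces the bracket in (7) with $\rho+2(\rho-1)$ programmed sidebands. Together with $H$ and $H^\dagger$ the total is $3\rho$. ∎

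## 4. De-evolution as a sequence of programmed transformations

### Proof of Theorem 1

Fix $q\ge2$ and $1\le j\le N_q$. Suppose that the current state is supported on vectors $\mathbf n\in\Lambda$ with $n_q\le j$ and $n_p=0$ for all $p>q$. This holds initially for $q=d$ and $j=N_d$. We omit the empty modes and write $\mathbf n'=(n_1,\dots,n_{q-1})$. The set

$$
\Gamma_{q,j}=\{\mathbf n':(\mathbf n',j-1)\in\Lambda\}
$$

is a lower set, and it contains every $\mathbf n'$ with $(\mathbf n',j)\in\Lambda$.

Any two-component vector can be rotated onto either basis direction by an operator $e^{-i\alpha'X}e^{-i\alpha Z}$. The first rotation brings its Bloch vector into the $yz$ plane, and the second takes it to the desired pole. We will also use $e^{-i\pi Y/4}Ze^{i\pi Y/4}=X$.

Let $C=C(\pi/4,\pi/2)$. Let $P$ be the programmed sideband of mode $q$ that acts as $e^{-i\pi Y/4}$ on doublet $j$ and as the identity on the other doublets up to $M$. Define

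$$
U_{q,j}=\big(PV_4P^\dagger V_3\big)\big(CV_2C^\dagger V_1\big), \tag{8}
$$

where $V_1,\dots,V_4$ are given by Lemma 2 for $\Gamma_{q,j}$, with angle functions $\alpha_1,\dots,\alpha_4$.

The right-hand factor of (8) changes no occupation number. For $\mathbf n'\in\Gamma_{q,j}$ it acts on the pair $(|\mathbf n',j;g\rangle,|\mathbf n',j;e\rangle)$ as $e^{-i\alpha_2(\mathbf n')X}e^{-i\alpha_1(\mathbf n')Z}$, up to a phase. Choose these angles, separately for each $\mathbf n'$, to empty $|\mathbf n',j;e\rangle$.

The left-hand factor mixes only the pairs $(|\mathbf n',j;g\rangle,|\mathbf n',j-1;e\rangle)$ and is diagonal on the rest of the box. For $\mathbf n'\in\Gamma_{q,j}$ it acts on such a pair as $e^{-i\alpha_4(\mathbf n')X}e^{-i\alpha_3(\mathbf n')Z}$, up to a phase. Choose these angles to empty $|\mathbf n',j;g\rangle$. The receiving state belongs to $\mathcal H_\Lambda$. For $\mathbf n'\notin\Gamma_{q,j}$ both members of the pair are already empty.

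The state is now supported in $\Lambda$ with $n_q\le j-1$, so the procedure can be repeated. After $W_2\cdots W_d$, only mode 1 is excited.

The remaining factor $W_1$ is the sequence of Ref. [1]. For $j=N_1,\dots,1$, a carrier pulse empties $|j;e\rangle$ into $|j;g\rangle$. A sideband pulse with $\tau\le\pi/(2\sqrt j)$ then empties $|j;g\rangle$ into $|j-1;e\rangle$. A last carrier pulse gives $|\mathbf 0;g\rangle$, up to a phase. This takes $2N_1+1$ pulses of total length at most $\pi\sqrt{N_1}$. All carrier angles can be taken at most $\pi/2$.

It remains to count. The operator (8) contains two carrier pulses and $12\rho(\Gamma_{q,j})+2\le14\rho(\Gamma_{q,j})$ programmed sidebands. Moreover,

$$
1+\sum_{q=2}^d\sum_{j=1}^{N_q}\rho(\Gamma_{q,j})\le R. \tag{9}
$$

For a box, the left side telescopes:

$$
1+\sum_{q=2}^dN_q\prod_{p=2}^{q-1}(N_p+1)=\prod_{p=2}^d(N_p+1)=\frac Dm.
$$

For a simplex, it is at most

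$$
\sum_{q=1}^d\binom{J+q-1}{q-1}=\binom{J+d}{d-1}=\frac{dD}{J+1}.
$$

The number of pulses is therefore at most $(224M+2)(R-1)+2M\le225MR$. The length is at most $112\pi\sqrt M(R-1)+\pi\sqrt M\le112\pi\sqrt M R$. The sequence $W^\dagger$ prepares the target. ∎

### Proof of Theorem 2

For a box, each operator (8) preserves all of $\mathcal H_\Lambda$. The $N_1$ sideband pulses in $W_1$ raise $n_1$ by at most $N_1$. Hence every de-evolution operator $W$ maps $\mathcal H_\Lambda$ into the space $\mathcal H'$ defined by $n_1\le2N_1$ and $n_q\le N_q$ for $q\ge2$.

We construct a sequence that acts on $\mathcal H'$ as

$$
\Phi(\theta)=1+(e^{i\theta}-1)|\mathbf 0;g\rangle\langle\mathbf 0;g|. \tag{10}
$$

Write $y=(n_2,\dots,n_d)$. Apply Lemma 2 to the full box of modes $2,\dots,d$, with mode 2 in the role of mode 1. Using at most $3R/2$ programmed sidebands, we get

$$
V=e^{i\beta(y)}e^{i\theta\delta_{y,0}\sigma_z/2}.
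$$

Conjugating $V^\dagger$ by $C(\pi/2,0)$ gives

$$
V'=e^{-i\beta(y)}e^{i\theta\delta_{y,0}\sigma_z/2}.
$$

If $d=1$, take $V=V'=e^{i\theta\sigma_z/2}$, which is a product of two carrier pulses.

Let $Q$ be the programmed sideband of mode 1 with all $\theta_n=\pi/2$, built with $2M$ in place of $M$. Then $Q^\dagger\sigma_zQ$ equals $-\sigma_z$ on the first $2M$ doublets and $\sigma_z$ on the dark states. Consequently $V'Q^\dagger VQ$ is the identity on these doublets and multiplies $|0,y;g\rangle$ by $e^{i\theta\delta_{y,0}}$. This is (10).

Now let $W$ de-evolve a unit vector $\psi\in\mathcal H_\Lambda$. On $\mathcal H_\Lambda$,

$$
W^\dagger\Phi(\theta)W=1+(e^{i\theta}-1)|\psi\rangle\langle\psi|. \tag{11}
$$

This operator costs at most $450MR+48MR+64M+4\le563MR$ pulses. Its length is at most $(224+24+16\sqrt2)\pi\sqrt MR\le271\pi\sqrt MR$. During the sequence, $n_1\le2N_1+1$ and $n_q\le N_q+1$ for $q\ge2$.

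At most $r$ operators (11) are needed. Suppose that $u_1,\dots,u_{i-1}$ have been mapped to $v_1,\dots,v_{i-1}$, and let $u$ be the current image of $u_i$. If $u\neq v_i$, take $\psi=(u-v_i)/\|u-v_i\|$. The components of $u$ and $v_i$ orthogonal to $\psi$ coincide, so $|\langle\psi|u\rangle|=|\langle\psi|v_i\rangle|$. For a suitable $\theta$, the operator (11) therefore maps $u$ to $v_i$. It fixes $v_1,\dots,v_{i-1}$, since they are orthogonal to both $u$ and $v_i$. ∎

For one mode, $W=W_1$, and (11) costs at most $2(2m-1)+64M+4\le69M$ pulses. Thus every unitary on $m\ge16$ Fock levels is realized exactly by at most $69m^2$ pulses, of total length $O(m^{3/2})$.

## 5. Remarks on optimality and imperfect preparation

### Lower bounds

The following bounds use counting arguments in the spirit of Refs. [18,19]. Part (b) allows arbitrarily many pulses and treats carrier pulses as instantaneous.

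**Theorem 3.** *Fix orthonormal $u_1,\dots,u_r\in\mathcal H_\Lambda$, and draw the orthonormal targets $v_1,\dots,v_r\in\mathcal H_\Lambda$ from the unitarily invariant distribution.*

*(a) With probability one, mapping all $u_i$ to $v_i$, even up to a common phase, requires at least $rD$ pulses.*

*(b) Consider sequences of length at most $T$ that keep the evolving inputs within $n_q\le N'$ for all $q$ and at all times. If they reach a set of targets of probability at least $1/2$, then for every $\gamma>0$*

$$
1+4\sqrt{N'}\,T\ge c\,(rD)^{1-\gamma},
$$

*where $c>0$ depends only on $d$ and $\gamma$.*

*Proof.* (a) The targets form a manifold of real dimension $r(4D-r)\ge2rD$. There are finitely many choices of types for $K$ pulses. For each choice, the outputs depend smoothly on $2K+1$ real parameters, including the common phase. If $K<rD$, then $2K+1<2rD$, and the reachable targets have measure zero.

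(b) Pass to the interaction picture of the carrier pulses and compress the Hamiltonian to $n_q\le N'$. By assumption, the compression does not change the evolution of the inputs. A sideband Hamiltonian now has the form

$$
\tfrac12\big[\sigma\,(a_q+a_q^\dagger)+\sigma'\,i(a_q^\dagger-a_q)\big],
$$

where $\sigma,\sigma'$ are Pauli operators along unit vectors. The compressed quadratures have norm at most $2\sqrt{N'}$. The Hamiltonian is therefore $\sum_{\mu=1}^{6d}\lambda_\mu(t)O_\mu$, with fixed operators $\|O_\mu\|\le1$ and real coefficients satisfying $\sum_\mu|\lambda_\mu|\le2\sqrt{3N'}\le4\sqrt{N'}$.

Divide the evolution into $s=\lfloor4\sqrt{N'}T\rfloor+1$ intervals, each with $\int\sum_\mu|\lambda_\mu|\,dt\le1$. Let $k$ be the least integer with $(k+1)!\ge20s$. Truncating the Dyson series of one interval at order $k$ causes an error of at most $1/(20s)$.

The truncated series is a combination of at most $b=(6d)^{k+1}$ fixed products of the $O_\mu$, with coefficients in $[-1,1]$. Rounding the coefficients to multiples of $1/(20sb)$ adds an error of at most $1/(20s)$. The error of the whole product is then at most $e^{1/10}-1<0.11$. Finally, replace the accumulated carrier rotation by an element of a fixed $0.1$-net of $SU(2)$, of size $c_0$.

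Every reachable family thus lies, vector by vector, within $1/4$ of one of at most $c_0(40sb+1)^{sb}$ fixed families.

Given $v_1,\dots,v_{i-1}$, the vector $v_i$ is uniform on the unit sphere of a space of complex dimension $2D-i+1$. It lies within $1/4$ of a given complex line in that space with probability $4^{-2(2D-i)}$. Each fixed family therefore accounts for probability at most $4^{-r(4D-r-1)}\le4^{-rD}$. Hence

$$
sb\ln(40sb+1)+\ln(2c_0)\ge rD\ln4 .
$$

As $s\to\infty$, we have $k=O(\ln s/\ln\ln s)$, so $b=s^{o(1)}$ for fixed $d$. The left side is thus at most a constant times $s^{1+\gamma}$, which proves the claim. ∎

The same arguments apply to purely motional targets, with $D$ in place of the dimension $2D$, and give bounds of the same order.

For boxes, the pulse counts of Theorems 1 and 2 are therefore optimal up to an absolute constant. For simplices, Theorem 1 is optimal up to a factor $O(d)$. For fixed $d$, the length $O(rD/\sqrt m)$ is optimal up to a factor $(rD)^{o(1)}$ among schemes whose occupation numbers stay $O(m)$.

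### Finite Lamb–Dicke parameters

Suppose that the carrier is insensitive to the motion, as also assumed in Ref. [4], and that each sideband is driven along its own trap axis. Let $\epsilon$ be its Lamb–Dicke parameter and $x=\epsilon^2$. After a constant is absorbed into the coupling, $\sqrt n$ in (4) is replaced by [20]

$$
\Omega_n=\sqrt n\,f_{n-1},\qquad f_n=\sum_k\binom nk\frac{(-x)^k}{(k+1)!}.
$$

For $xn\le1/3$, the series for $f_n$ and for $f_n-f_{n+1}$ alternate with decreasing terms. Hence $1-xn/2\le f_n\le1$ and $0\le f_n-f_{n+1}\le x/2$. Using $\sqrt{n-1}\le2n(\sqrt n-\sqrt{n-1})$, we find

$$
\Omega_n\le\sqrt n,\qquad
\Omega_n-\Omega_{n-1}\ge\big(1-\tfrac32xn\big)(\sqrt n-\sqrt{n-1})\ge\tfrac12(\sqrt n-\sqrt{n-1}).
$$

The interpolation points $0,\pm\tau\Omega_n/\pi$ in Lemma 1 are then at least $1/(8M)$ apart, and its proof works with $\nu=16M$. The pulses in $W_1$ become longer by at most a factor $6/5$. So if $\epsilon^2M\le1/6$ for every mode, Theorems 1 and 2 remain exact, with the counts and lengths doubled.

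### Technical noise

Consider the $K$ pulses of the preparation in Theorem 1. Let the parameter $\tau$ or $\theta$ of each pulse be multiplied by $1+\xi$, and let its phase be shifted by $\zeta$. Assume that all these errors are independent and symmetric about zero, with variances at most $\delta^2$ and $\delta_\varphi^2$, respectively.

On every pair of states populated by the ideal evolution, a pulse has the form $\cos\vartheta-i\sigma\sin\vartheta$, with $\sigma=X\cos\varphi+Y\sin\varphi$ and $0\le\vartheta\le\pi/2$. Its noise average is

$$
\kappa\,(\cos\vartheta-i\kappa'\sigma\sin\vartheta),\qquad \kappa=\mathbb E\cos(\vartheta\xi),\quad\kappa'=\mathbb E\cos\zeta .
$$

This differs from the ideal pulse in norm by at most $(1-\kappa)+(1-\kappa')\le\eta$, where $\eta=\pi^2\delta^2/8+\delta_\varphi^2/2$.

By independence, the mean of the noisy output $\tilde\psi$ is obtained by applying the averaged pulses. These are contractions, so a telescoping sum along the ideal trajectory gives $\|\mathbb E\tilde\psi-\psi\|\le K\eta$, where $\psi$ is the ideal output. The mean fidelity therefore satisfies

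$$
\mathbb E|\langle\psi|\tilde\psi\rangle|^2\ge|\langle\psi|\mathbb E\tilde\psi\rangle|^2\ge1-K\Big(\frac{\pi^2}{4}\delta^2+\delta_\varphi^2\Big). \tag{12}
$$

For a box, independent fluctuations of order $D^{-1/2}$ can thus be tolerated. The bound does not cover systematic errors or dissipation.

## 6. Summary

One two-level system with carrier and first-sideband pulses can prepare every state in a $D$-dimensional box of multimode Fock states, exactly and with $O(D)$ pulses. It can realize every transformation of $r$ orthonormal states in that box with $O(rD)$ pulses. Both orders are optimal. Auxiliary electronic levels, two-mode transitions and number-selective drives are therefore unnecessary for reaching them. The results apply to any system with the controls (1).

The constants are large and have not been optimized. Where its additional levels and couplings are available, the scheme of Ref. [4] uses fewer pulses for a three-mode simplex, and numerical optimization [11] gives much shorter sequences at small cutoffs. It remains open whether the factor $d$ for simplices and the factor $(rD)^{o(1)}$ in the time bound can be removed.
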